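# Natural diffusions on a rhombus grid and the geometric stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tadić proved that natural Brownian motion on a rhombus grid converges to the linear stochastic heat equation as the mesh goes to zero. We find the limit for every uniformly elliptic diffusion with smooth bounded coefficients, on $\mathbb R^d$ or on a compact manifold. The drift need not be a gradient, and there is no condition on the curvature. The limit is the stationary process of the $L^2$ Dirichlet form on path space. For Riemannian Brownian motion, this is the Dirichlet form solution of the geometric stochastic heat equation. For Euclidean Brownian motion with drift, it solves a nonlinear equation with a singular term of Burgers type.

## Introduction

A process indexed by a **time-like graph** consists of copies of a Markov process, one along each time-path, which agree where the paths overlap. In the **natural** process, the copies are attached to each other by conditionally independent bridges. These processes were introduced in [6, Burdzy–Pal], where the limiting covariance of natural Brownian motion on a fine honeycomb graph was computed.

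In [21, Tadić] the construction was extended to a larger family of graphs. The main result of [21, §7.3] says that natural real Brownian motion on a **rhombus grid** converges to the solution of
$$\partial_xu=\tfrac12\partial_t^2u+\mathbb W .$$
Here $t$ is the time of the graph, $x$ is the transverse coordinate and $\mathbb W$ is white noise. The proof solves a linear Gaussian recursion explicitly. A general diffusion has no such recursion.

In this paper we prove convergence for **all smooth uniformly elliptic diffusions** (Theorem 5.1), in the same topology as in [21]. For Brownian motion on a compact manifold, the limiting equation is formally
$$\partial_xu^l=\tfrac12\Big(\partial_t^2u^l+\sum_{j,k}\Gamma^l_{jk}(u)\,\partial_tu^j\partial_tu^k\Big)+\sum_iV_i^l(u)\,\mathbb W_i .$$
Here $\Gamma$ denotes the Christoffel symbols and $\sum V_iV_i^T$ is the inverse metric. The equation is singular, since $\partial_tu$ is not a function.

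Local solutions of this equation were constructed with regularity structures in [4, Bruned et al.]. Stationary solutions were constructed with Dirichlet forms in [20, Röckner et al.] and, for unbounded $t$, in [7, Chen et al.]. We use the second notion of solution. In [20], convergence of finite-dimensional approximations is discussed heuristically, and Markov uniqueness of the limiting form is named as the obstacle. We avoid that obstacle by Lemma 4.3. To our knowledge, no discrete model was previously known to converge to this process on a general compact manifold.

The flat equations arise in path sampling ([12, Hairer–Stuart–Voss], [10, Hairer]). Finite difference schemes for related singular equations were studied in [11, Hairer–Maas–Weber] and [5, Bruned–Nadeem]. The natural process is a different kind of approximation: it is the checkerboard Gibbs sampler used for diffusions in statistics (see [17, Mider et al.]). A general convergence criterion for stationary dynamics is given in [15, Labbé et al.]. It requires uniform Lipschitz bounds on resolvents, which we do not need.

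### The process and its limit

In §1 we construct the process and prove tightness by the forward–backward decomposition of [16, Lyons–Zheng]. In §2 we define the limit, using the integration by parts of [1, Bismut].

### Convergence

In §3 we estimate short-time densities by the method of [22, Watanabe]. In §4 we prove convergence of the discrete energies, following the variational scheme of [18, Mosco].

The main step is to show that limits of functions with bounded discrete energy lie in the domain of the limiting form. We do this by observing **block averages of the path with added Gaussian noise**. Block averages are also used in [9, Grunewald et al.], and Gaussian observations underlie stochastic localization ([8, Eldan]).

The main result is in §5. We finish with open questions and an appendix stating the standard facts (A1)–(A4).

## 1. Natural diffusion on a rhombus grid

### 1.1. The diffusion

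Let $M$ be either $\mathbb R^d$, in which case we put $m=d$, or a compact connected smooth $d$-dimensional submanifold of $\mathbb R^m$ without boundary. We write $C_b^\infty$ for smooth functions that are bounded together with all their derivatives.

Let $V_0,\dots,V_r\in C_b^\infty(\mathbb R^m;\mathbb R^m)$ be tangent to $M$, and put $a=\sum_{i=1}^rV_iV_i^T$. We assume that, for some $c>0$,
$$v^Ta(z)v\ge c|v|^2\qquad(z\in M,\ v\in T_zM).$$
Fix $z_0\in M$, and let $\mu$ be the law on $C([0,\infty);M)$ of the solution of
$$dX_t=\sum_{i=1}^rV_i(X_t)\circ dB^i_t+V_0(X_t)\,dt,\qquad X_0=z_0. \tag{1.1}$$
We write $|\eta|_a^2=\eta^Ta\eta$. The inverse of $a$ on the tangent spaces is a Riemannian metric $g$, and the norms $|\cdot|_a$ and $|\cdot|_g$ are dual.

*Remark.* By Nash's embedding theorem, this covers the generator $\frac12\Delta_g+b$ on every compact connected Riemannian manifold, for every smooth vector field $b$.

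The constants $c,C$ never depend on the mesh $\delta$, which is always taken small. A norm $\|\cdot\|$ without a subscript is an $L^2$ norm.

### 1.2. Construction

**Definition 1.1.** The **rhombus grid** $\mathcal G_\delta$ has vertices $(j\delta,k\delta^2)$, where $j\ge0$, $k\in\mathbb Z$ and $j\equiv k\pmod 2$. Edges join $(j\delta,k\delta^2)$ to $((j+1)\delta,(k\pm1)\delta^2)$. We denote by $\sigma_k$ the time-path in the strip $k\delta^2\le x\le(k+1)\delta^2$.

By **row $k$** of a path we mean its values at the times $j\delta$ with $j\equiv k\pmod 2$. These are the times at which $\sigma_{k-1}$ and $\sigma_k$ meet.

**Definition 1.2.** The **natural $\mu$-process** on $\mathcal G_\delta$ has values $\gamma^k$ along $\sigma_k$, constructed as follows.

* The path $\gamma^0$ has law $\mu$.
* For $k\ge1$, given the paths already constructed, $\gamma^k$ has law $\mu$ conditioned to have the same row $k$ as $\gamma^{k-1}$.
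* For $k\le0$, the path $\gamma^{k-1}$ is obtained from row $k$ of $\gamma^k$ in the same way.

Each step attaches conditionally independent bridges, so this is the construction of [21, §7.1]. Every $\gamma^k$ has law $\mu$, and $\gamma^{k-1},\gamma^k$ are conditionally i.i.d. given row $k$. Hence $(\gamma^k)_{k\in\mathbb Z}$ is a Markov chain whose law is invariant under $k\mapsto k+2$.

### 1.3. Interpolation

**Definition 1.3.** An **interpolation** of the natural process is a continuous random field $u_\delta:[0,\infty)\times\mathbb R\to\mathbb R^m$ with the following property. On each rhombus, and on each half-rhombus at $t=0$, its values are convex combinations of the values of the process on the bounding edges.

The interpolation in [21] is of this kind. We also use the field $U_\delta$ given by $U_\delta(t,k\delta^2)=\gamma^k(t)$ and extended linearly in $x$.

**Proposition 1.4.** *For $p\ge2$ and $|t-t'|,|x-x'|\le1$,*
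$$\|U_\delta(t,x)-U_\delta(t',x')\|_p\le C_p\big(|t-t'|^{1/2}+|x-x'|^{1/4}\big). \tag{1.2}$$
*The family $(U_\delta)$ is tight for locally uniform convergence, and $u_\delta-U_\delta\to0$ locally uniformly in probability.*

*Proof.* The bound in $t$ holds because the coefficients of (1.1) are bounded.

Let $H(\gamma)=\int\phi(t)\gamma(t)\,dt$, where $\phi$ is bounded with compact support. Put $m_k=\mathbb E[H(\gamma^k)\mid\text{row }k]$. Then
$$H(\gamma^k)-H(\gamma^{k-1})=\big(H(\gamma^k)-m_k\big)-\big(H(\gamma^{k-1})-m_k\big).$$
The first brackets are martingale differences for increasing $k$. The second brackets are martingale differences for decreasing $k$.

Given row $k$, each bracket is a sum of independent centered variables, one for each bridge interval $I$. The variable belonging to $I$ has $L^p$ norm at most $C\delta^{1/2}\int_I|\phi|\le C\delta\|\phi\mathbf 1_I\|$. Two applications of (A1) give
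$$\|H(\gamma^{k+l})-H(\gamma^k)\|_p\le C\sqrt l\,\delta\,\|\phi\|.$$
Take $\phi=\ell^{-1}\mathbf 1_{[t,t+\ell]}$ with $\ell=\sqrt l\,\delta\le1$. Since $\|H(\gamma^k)-\gamma^k(t)\|_p\le C\ell^{1/2}$, we get
$$\|\gamma^{k+l}(t)-\gamma^k(t)\|_p\le C(l\delta^2)^{1/4}.$$
Linear interpolation now gives (1.2), and Kolmogorov's criterion gives tightness.

Finally, $u_\delta(t,x)$ is a convex combination of values of $U_\delta$ at points within distance $C\delta$ of $(t,x)$. The last claim therefore follows from tightness. ∎

## 2. The Dirichlet form on path space

**Definition 2.1.** Let $\mathcal C$ be the set of functions
$$F=f(I_1,\dots,I_l),\qquad I_k=\int_0^\infty\phi_k(t,X_t)\,dt. \tag{2.1}$$
Here $f\in C_b^\infty$, and each $\phi_k$ is smooth on $[0,\infty)\times\mathbb R^m$, vanishes for large $t$, and has $\nabla_z\phi_k\in C_b^\infty$. With $\Pi(z)$ the orthogonal projection onto $T_zM$, set
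$$D_tF=\sum_k\partial_kf(I)\,\Pi(X_t)\nabla_z\phi_k(t,X_t),\qquad 
\mathcal E(F)=\frac12\,\mathbb E\int_0^\infty|D_tF|_{a(X_t)}^2\,dt .$$

The algebra $\mathcal C$ generates the Borel $\sigma$-algebra, so it is dense in $L^2(\mu)$. Let $\mathbb H$ be the space of square integrable processes $\eta$ on Wiener space with $\eta_t\in T_{X_t}M$.

Let $J_t$ be the derivative at $z_0$ of the flow of (1.1). It maps $T_{z_0}M$ onto $T_{X_t}M$, and $\sup_{t\le T}|J_t|$ has all moments. A **test field** is a process
$$W_t=\Psi J_t\kappa(t),$$
where $\kappa\in C_c^\infty((0,\infty);T_{z_0}M)$ and $\Psi$ is a $C_b^\infty$ function of finitely many values of $B$.

**Lemma 2.2.** *(a) For every test field $W$ there is $\beta_W\in L^2$ such that*
$$\mathbb E\int D_tF\cdot W_t\,dt=\mathbb E[F\beta_W],\qquad 
\mathbb E\sum_j\nabla_jG\cdot W_{s_j}=\mathbb E[G\beta_W]. \tag{2.2}$$
*Here $F\in\mathcal C$, and $G\in C_c^\infty(M^n)$ is evaluated at $(X_{s_1},\dots,X_{s_n})$, for any $n$ and any times $s_j$. The symbol $\nabla_j$ denotes the tangential Euclidean gradient in the $j$-th variable.*

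*(b) If $\eta\in\mathbb H$ and $\mathbb E\int\eta_t\cdot W_t\,dt=0$ for all test fields, then $\eta=0$.*

*Proof.* (a) Write $\mathbf D$ for the Malliavin derivative. Define the adapted process
$$k^i_s=V_i(X_s)^Ta(X_s)^{-1}J_s\dot\kappa(s),$$
with the inverse taken on the tangent space. Then $\sum_iV_i(X_s)k_s^i=J_s\dot\kappa(s)$. Since $\mathbf D_s^iX_t=J_tJ_s^{-1}V_i(X_s)\mathbf 1_{s\le t}$, we have $\langle\mathbf DX_t,k\rangle=J_t\kappa(t)$. The chain rule and the duality in (A4) give both identities, with
$$\beta_W=\Psi\int k\cdot dB-\langle\mathbf D\Psi,k\rangle .$$

(b) Varying $\Psi$ gives $\int\eta_t\cdot J_t\kappa(t)\,dt=0$ a.s. Varying $\kappa$ over a countable dense family shows that $\eta_t$ is orthogonal to $T_{X_t}M$ almost everywhere. Hence $\eta=0$. ∎

If $F_k\to0$ in $L^2(\mu)$ and $DF_k\to\eta$ in $\mathbb H$, the lemma gives $\eta=0$. Thus $D$ is well defined and closable. We denote the domain of its closure by $\mathcal D$. The first identity in (2.2) extends to all $F\in\mathcal D$. Let $A\ge0$ be the self-adjoint operator of the closed form $(\mathcal E,\mathcal D)$.

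**Definition 2.3.** A **stationary solution of the geometric stochastic heat equation** for $\mu$ is a continuous random field $u:[0,\infty)\times\mathbb R\to M$ such that $u_x=u(\cdot,x)$ is a stationary Markov process with marginal law $\mu$ and semigroup $e^{-xA}$.

*Remark.* The definition determines the law of $u$. Existence will follow from Theorem 5.1. For Riemannian Brownian motion, $\mathcal E$ is the $L^2$ form of [20] and [7], written with smooth test functions.

## 3. Short-time estimates of densities

Put
$$n=\lceil\delta^{-3}\rceil,\qquad \rho=R\sqrt{\delta\log(1/\delta)} .$$
Let $\mathcal B$ be the event that $|X_s-X_t|>\rho$ for some $s,t\le(2n+1)\delta$ with $|s-t|\le2\delta$. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^m$, independent of $B$. By the exponential martingale inequality and a union bound, we can fix $R$ so large that
$$\mathbb P(\mathcal B)+\mathbb P\Big(\max_{j\le n}\sqrt{2\delta}\,|\xi_j|\ge\rho\Big)\le\delta^{10}. \tag{3.1}$$

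If $M$ is compact, let $O_i\subset\mathbb R^d$ be the open ball of radius $i$ about the origin. Fix finitely many charts $\psi:O_4\to M$ such that the sets $\psi(O_1)$ cover $M$. If $M=\mathbb R^d$, take $O_i=\mathbb R^d$ and $\psi=\mathrm{id}$. In a chart, $g(w)$ denotes the matrix of the metric, so $g(w)^{-1}$ is the diffusion matrix.

Fix $\theta\in C_c^\infty(0,1)$ with $\theta\ge0$ and $\int\theta=1$. For the diffusion started at $z$, let $p(z,\cdot)$ be the density of $X_\delta$. Let $q(z;\cdot,\cdot)$ be the joint density of
$$X_{2\delta}\quad\text{and}\quad\int_0^1\theta(s)X_{2\delta s}\,ds+\sqrt{2\delta}\,\xi_1 .$$
In a chart, densities are taken with respect to Lebesgue measure.

**Lemma 3.1.** *Fix $L$. The following estimates hold uniformly over $w,w'\in O_2$ and $y\in\mathbb R^m$ with $|w'-w|+|y-\psi(w)|\le L\rho$. All derivatives are in $(w,w')$.*

*(a) We have*
$$-\log p(w,w')=\frac{(w'-w)^Tg(w)(w'-w)}{2\delta}+\frac12\log\det\big(2\pi\delta\, g(w)^{-1}\big)+e(w,w'),$$
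*where $|\nabla^ie|\le C\delta^{1/4-i/2}$ for $i=0,1,2$.*

*(b) There is a smooth positive function $\tilde q$ such that $q/\tilde q=1+O(\delta^4)$ almost everywhere, and*
$$|\nabla\log\tilde q|=o(1/\delta),\qquad-\nabla^2\log\tilde q\ge\frac c\delta\,\mathrm{Id}.$$

*Proof.* Keep $\psi$ and the coefficients of the diffusion unchanged on $O_3$. Extend them to $\mathbb R^d$ so that $\psi'\in C_b^\infty$ and the diffusion
$$d\tilde X=\varsigma(\tilde X)\,dB+\tilde b(\tilde X)\,dt$$
is uniformly elliptic with $C_b^\infty$ coefficients. Let $\tilde p,\tilde q$ be the corresponding densities, with $\psi(\tilde X)$ in place of $X$ in the average.

**Step 1: an expansion.** For $|\varepsilon|\le1$, let
$$d\zeta_s=\varsigma(w+\varepsilon\zeta_s)\,dB_s+\varepsilon\tilde b(w+\varepsilon\zeta_s)\,ds,\qquad\zeta_0=0,$$
$$\Xi=\Big(\zeta_1,\ \int_0^1\!\!\int_0^1\theta(s)\,\psi'(w+\tau\varepsilon\zeta_s)\zeta_s\,d\tau\,ds+\xi_1\Big).$$
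All derivatives of $\Xi$ in $(w,\varepsilon)$ have uniformly bounded Malliavin–Sobolev norms.

We count $\xi_1$ among the Gaussian coordinates. It adds $\mathrm{diag}(0,\mathrm{Id})$ to the Malliavin matrix of $\Xi$. Taking a Schur complement, we see that the determinant of this matrix is at least the Malliavin determinant of $\zeta_1$.

By (A4), every $(w,\varepsilon)$-derivative of $\mathbb Ee^{i\lambda\cdot\Xi}$ decays faster than any power of $|\lambda|$, uniformly in $(w,\varepsilon)$. So $\Xi$ has a density $f(w,\varepsilon,v)$ that is $C_b^\infty$ in all its variables.

At $\varepsilon=0$ this is a centered Gaussian density $f_0$, whose covariance $\Sigma(w)$ satisfies $\Sigma,\Sigma^{-1}\in C_b^\infty$. Differentiating the equation for $\zeta$ shows that $\partial_\varepsilon^k\Xi|_{\varepsilon=0}$ is a finite linear combination of fixed multiple Wiener integrals, with $C_b^\infty$ coefficients in $w$. Hence $\partial^k_\varepsilon\mathbb Ee^{i\lambda\cdot\Xi}|_{\varepsilon=0}$ equals $e^{-\lambda^T\Sigma\lambda/2}$ times a polynomial in $\lambda$. Fourier inversion and Taylor's formula give, for every $K$,
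$$f=f_0\Big(1+\sum_{k=1}^K\varepsilon^k\pi_k(w,v)\Big)+\varepsilon^{K+1}R_K .$$
Here $\pi_k$ is a polynomial in $v$ with $C_b^\infty$ coefficients, and $R_K$ is bounded together with its derivatives in $(w,v)$.

On a region $|v|^2\le C\log(1/\varepsilon)$ we have $f_0\ge\varepsilon^{C'}$, and polynomials in $v$ are bounded by powers of $\log(1/\varepsilon)$. Choosing $K>C'$, we obtain on this region
$$\log f-\log f_0=O(\varepsilon^{1/2}),\quad\text{together with two derivatives in }(w,v). \tag{3.2}$$
The same argument applies to the density of $\zeta_1$ alone.

**Step 2: the extended diffusion.** Let $\varepsilon=\sqrt{2\delta}$ and $h=(w'-w,\,y-\psi(w))$. By scaling,
$$\tilde q=\varepsilon^{-d-m}f(w,\varepsilon,h/\varepsilon).$$
Each derivative in $(w,w')$ costs at most a factor $C/\varepsilon$. So (3.2) gives
$$-\log\tilde q=\frac{h^T\Sigma(w)^{-1}h}{4\delta}+\frac12\log\det(4\pi\delta\,\Sigma(w))+\tilde e,\qquad|\nabla^i\tilde e|\le C\delta^{1/4-i/2}.$$
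The gradient is $O(\rho/\delta)$. The second derivative in the direction $(v,v')$ is
$$\frac{\dot h^T\Sigma(w)^{-1}\dot h}{2\delta}+o(1/\delta)\,(|v|^2+|v'|^2),\qquad\dot h=(v'-v,\,-\psi'(w)v).$$
On $O_2$ we have $|\psi'(w)v|\ge c|v|$, so $|\dot h|^2\ge c(|v|^2+|v'|^2)$. This proves the derivative bounds in (b).

Using $\zeta_1$ with $\varepsilon=\sqrt\delta$ proves (a) for $\tilde p$. We have also shown that $\tilde p,\tilde q\ge\delta^C$ on the region considered. If $M=\mathbb R^d$, the proof is complete.

**Step 3: localization.** Let $p_s$ and $\tilde p_s$ be the two transition densities at time $s$. Let $p_s^\circ$ be the transition density of the diffusion killed on leaving $O_3$, which is the same for both.

Extend $p_s-p_s^\circ$ by zero to $s\le0$. Both kernels satisfy the backward and forward equations and have the same initial value. With $\mathcal L$ the generator, the difference is therefore a distributional solution of
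$$(2\partial_s-\mathcal L_w-\mathcal L^*_{w'})(p_s-p_s^\circ)=0\qquad\text{on }\mathbb R\times O_3\times O_3 .$$
By interior parabolic regularity it is smooth. Since it vanishes for $s<0$, it is $O(s^K)$ on $O_2\times O_2$ for every $K$, together with all its derivatives. The same holds for $\tilde p_s-p_s^\circ$. As $\tilde p\ge\delta^C$, this proves (a).

Paths that stay in $O_3$ contribute equally to $q$ and $\tilde q$. The density of $\sqrt{2\delta}\,\xi_1$ is at most $\delta^{-m/2}$, so
$$|q-\tilde q|\le\delta^{-m/2}\big[(p_{2\delta}-p^\circ_{2\delta})+(\tilde p_{2\delta}-p^\circ_{2\delta})\big]=O(\delta^K)$$
for every $K$. As $\tilde q\ge\delta^C$, this proves (b). ∎

## 4. Convergence of the discrete forms

Let $s_j=(2j-1)\delta$, $Z_j=X_{s_j}$ and $Z'_j=X_{2j\delta}$. Put $Z=(Z_1,\dots,Z_n)$ and $Z'=(Z'_1,\dots,Z'_{n-1})$. On $L^2(\mu)$ define
$$P_1=\mathbb E[\,\cdot\mid Z],\qquad P_0=\mathbb E[\,\cdot\mid Z'],\qquad Q=P_0P_1P_0,\qquad A_\delta=\frac{1-Q}{2\delta^2}.$$
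The operator $Q$ is self-adjoint and Markov, and $0\le Q\le1$. The form of $A_\delta$ is
$$\mathcal E_\delta(F)=\frac{\|F-P_0F\|^2+\|P_0F-P_1P_0F\|^2}{2\delta^2}. \tag{4.1}$$

### 4.1. The upper bound

**Proposition 4.1.** *For each $F\in\mathcal C$ there are $F_\delta\to F$ in $L^2(\mu)$ with $\limsup\mathcal E_\delta(F_\delta)\le\mathcal E(F)$.*

*Proof.* For $F$ as in (2.1), put $I_k^\delta=2\delta\sum_{j<n}\phi_k(2j\delta,Z_j')$ and $F_\delta=f(I^\delta)$. Then $I^\delta\to I$ a.s., so $F_\delta\to F$ in $L^2$. Also $P_0F_\delta=F_\delta$.

Let $F_\delta^j$ be obtained from $F_\delta$ by replacing $Z_j'$ with $(Z_j+Z_{j+1})/2$. The variables $Z_j'$ are independent given $Z$, so (A2) gives
$$\mathcal E_\delta(F_\delta)\le\frac1{2\delta^2}\sum_j\mathbb E(F_\delta-F^j_\delta)^2 .$$
Only $O(1/\delta)$ terms are nonzero.

Set $\Delta_j=Z_j'-(Z_j+Z_{j+1})/2$ and $\nu_{kj}=\nabla_z\phi_k(2j\delta,Z_j)$. Let $\omega_j$ be the oscillation of $X$ on $[s_j,s_{j+1}]$. Taylor's formula gives
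$$F_\delta-F_\delta^j=2\delta\sum_k\partial_kf(I^\delta)\,\nu_{kj}\cdot\Delta_j+O(\delta\omega_j^2).$$
Since $\|\omega_j\|_p\le C_p\sqrt\delta$, it follows that
$$\mathcal E_\delta(F_\delta)\le2\,\mathbb E\sum_{k,k'}\partial_kf(I^\delta)\,\partial_{k'}f(I^\delta)\sum_j(\nu_{kj}\cdot\Delta_j)(\nu_{k'j}\cdot\Delta_j)+O(\sqrt\delta). \tag{4.2}$$

The vector $2\Delta_j$ is the difference of two consecutive increments of $X$. Hence
$$\mathbb E[\Delta_j\Delta_j^T\mid X_t,\ t\le s_j]=\tfrac\delta2\,a(Z_j)+O(\delta^{3/2}).$$
Replacing each term of the inner sum in (4.2) by its conditional expectation changes that sum by a martingale of $L^2$ norm $O(\sqrt\delta)$. So the inner sum converges in $L^2$ to
$$\frac14\int\nabla_z\phi_k(t,X_t)^Ta(X_t)\,\nabla_z\phi_{k'}(t,X_t)\,dt .$$
Since $a=\Pi a\Pi$, the right side of (4.2) converges to $\mathcal E(F)$. ∎

### 4.2. From resampling to gradients

For $G\in C_c^\infty(M^n)$, put
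$$\Gamma_\delta(G)=\frac1{4\delta}\,\mathbb E\sum_{j=1}^n|\nabla_jG(Z)|^2_{a(Z_j)} .$$
The next lemma is a Cramér–Rao bound. It is essential that the constant in front of $\mathcal E_\delta$ is one.

**Lemma 4.2.** *Fix $\Lambda$. If $|F|\le1$ and $\mathcal E_\delta(F)\le\Lambda$, then there is $G\in C_c^\infty(M^n)$ with $|G|\le1$ and*
$$\|G(Z)-F\|\le C\delta,\qquad\Gamma_\delta(G)\le\mathcal E_\delta(F)+o(1).$$
*Both bounds are uniform over such $F$.*

*Proof.* Write $P_0F=H(Z')$ with $|H|\le1$. The law $K_z$ of $Z'$ given $Z=z$ is a product measure. Its $j$-th factor has density proportional to $p(z_j,\cdot)\,p(\cdot,z_{j+1})$.

Take a smooth $\chi:\mathbb R^m\to[0,1]$ that equals one on the closed unit ball and is supported in the open ball of radius two. Let
$$\mathcal O=\{z\in M^n:\ |z_j-z_{j-1}|<2\rho\text{ for }1\le j\le n\}.$$
For $z\in\mathcal O$, let $\tilde K_z$ be the product probability measure whose $j$-th factor has density proportional to
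$$p(z_j,\cdot)\,p(\cdot,z_{j+1})\,\chi^2\big((\cdot-z_j)/(2\rho)\big). \tag{4.3}$$
The function $G_0(z)=\int H\,d\tilde K_z$ is smooth on $\mathcal O$. For a tangent vector $v=(v_1,\dots,v_n)$,
$$\partial_vG_0=\operatorname{Cov}_{\tilde K_z}\Big(H,\sum_jS_j\Big), \tag{4.4}$$
where $S_j$ is the logarithmic derivative of (4.3) in the direction $v$.

**Step 1: the variance of $S_j$.** Choose a chart with $z_j\in\psi(O_1)$. Let $w_-,w_+$ be the coordinates of $z_j,z_{j+1}$, and let $v_-,v_+$ be those of $v_j,v_{j+1}$. Put $\bar w=(w_-+w_+)/2$ and $g_-=g(w_-)$.

Since $\rho^3/\delta\to0$, Lemma 3.1(a) gives, uniformly on the support of the cutoff,
$$p(w_-,w)\,p(w,w_+)=(1+o(1))\,C(w_-,w_+,\delta)\exp\big(-|w-\bar w|^2_{g_-}/\delta\big).$$
The cutoff equals one on a ball of radius $c\rho$ about $\bar w$, and $\rho/\sqrt\delta\to\infty$. So the normalized density of (4.3) is $(1+o(1))\chi^2$ times the density of $N(\bar w,\frac\delta2g_-^{-1})$.

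Differentiating Lemma 3.1(a) gives
$$S_j=\text{const}+\frac{(v_-+v_+)^Tg_-(w-\bar w)}{\delta}+O(\delta^{-1/4})(|v_-|+|v_+|)+\frac{2\,\partial_v\chi}{\chi},$$
where the constant does not depend on $w$, and $\chi$ stands for the cutoff in (4.3).

The second term has second moment at most $(1+o(1))|v_-+v_+|^2_{g_-}/(2\delta)$. Because the density contains the factor $\chi^2$, the last term has second moment at most $C\rho^{-2}|v_-|^2=o(1/\delta)|v_-|^2$. Therefore
$$\operatorname{Var}_{\tilde K_z}S_j\le\frac{1+o(1)}\delta\big(|v_j|_g^2+|v_{j+1}|_g^2\big).$$
The $S_j$ are independent under $\tilde K_z$, and each $v_j$ occurs in at most two of them. By (4.4), the Cauchy–Schwarz inequality and duality of the norms,
$$\sum_j|\nabla_jG_0(z)|_a^2\le\frac{2+o(1)}{\delta}\operatorname{Var}_{\tilde K_z}H\qquad(z\in\mathcal O). \tag{4.5}$$

**Step 2: the error caused by the cutoffs.** The total variation distance between $\tilde K_z$ and $K_z$ is at most the $K_z$-probability that some cutoff in (4.3) differs from one. At $z=Z$, the expectation of this probability is at most $\mathbb P(\mathcal B)$. By (3.1) and (4.1),
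$$\mathbb E\big[\mathbf 1_{\mathcal O}(Z)\operatorname{Var}_{\tilde K_Z}H\big]\le2\delta^2\mathcal E_\delta(F)+C\delta^{10}. \tag{4.6}$$

Let $\Theta(z)=\prod_{j=1}^n\chi((z_j-z_{j-1})/\rho)$ and $G=\Theta G_0$, extended by zero outside $\mathcal O$. Then $G\in C_c^\infty(M^n)$ and $|G|\le1$. Outside $\mathcal B$ we have $\Theta(Z)=1$ and $\nabla\Theta(Z)=0$. Thus
$$\Gamma_\delta(\Theta)\le Cn\delta^{-1}\rho^{-2}\,\mathbb P(\mathcal B)\to0 .$$
The product rule, (4.5) and (4.6) now give $\Gamma_\delta(G)\le\mathcal E_\delta(F)+o(1)$.

The total variation bound also gives $\|G(Z)-P_1P_0F\|^2\le C\delta^{10}$. By (4.1), $\|P_1P_0F-F\|\le C\delta$, which completes the proof. ∎

### 4.3. From point values to averages

A function of point values of the path in general has no gradient in $L^2(dt)$. So Lemma 4.2 does not yet produce elements of $\mathcal D$. The following lemma does, and here any constant will suffice.

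**Lemma 4.3.** *If $G\in C_c^\infty(M^n)$ and $|G|\le1$, then there is $\hat F\in\mathcal C$ with*
$$\mathcal E(\hat F)+\delta^{-2}\|\hat F-G(Z)\|^2\le C\big(\Gamma_\delta(G)+1\big).$$

*Proof.* For $1\le j\le n$, define the block averages and their noisy observations by
$$\bar X_j=\int_0^1\theta(s)X_{s_j+2\delta s}\,ds,\qquad Y_j=\bar X_j+\sqrt{2\delta}\,\xi_j .$$

**Step 1: a Poincaré inequality given $Y$.** For $y\in(\mathbb R^m)^n$, put $y_0=z_0$, $y_{n+1}=y_n$ and
$$N_j(y)=\{z\in M:\ |z-y_{j-1}|<2\rho,\ |z-y_j|<2\rho\},\qquad1\le j\le n+1.$$
Let $\mathcal A$ be the event that $Z_j\in N_j(Y)$ for all $j\le n+1$. By (3.1), $\mathbb P(\mathcal A^c)\le\delta^{10}$.

Condition on $Y=y$ and on $\mathcal A$. By the Markov property, $(Z_1,\dots,Z_{n+1})$ then has density proportional to
$$p(z_0,z_1)\prod_{j=1}^nq(z_j;z_{j+1},y_j)\qquad\text{on }\prod_{j=1}^{n+1}N_j(y). \tag{4.7}$$

For each $j$, choose a chart such that $\psi(O_1)$ meets $N_j(y)$, and use it for the variable $z_j$. In this chart $N_j(y)$ lies in a ball of radius $C\rho$. On that ball, for $i=j-1,j$, the function $|\psi(w)-y_i|^2$ has Hessian $2\psi'^T\psi'+O(\rho)>0$. So $N_j(y)$ is convex in coordinates, and hence so is the domain in (4.7).

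Lemma 3.1 applies to every factor of (4.7), with a fixed $L$. Replace the $j$-th factor $q$ by $\tilde q$, computed in the chart of $z_j$. The whole product changes by a factor $(1+O(\delta^4))^n=1+O(\delta)$.

By Lemma 3.1(b), $-\log\tilde q$ has Hessian at least $c/\delta$ in $(z_j,z_{j+1})$. We now express $z_{j+1}$ in its own chart. This transforms the Hessian by a uniformly invertible linear map. It also adds a term of size $C|\nabla\log\tilde q|+C=o(1/\delta)$, which includes the contribution of the Jacobian. The lower bound therefore persists, with a smaller $c$.

By Lemma 3.1(a), $-\log p(z_0,\cdot)$ is convex on $N_1(y)$. Thus the negative logarithm of the modified product has Hessian at least $c/\delta$ in all variables jointly. By (A3),
$$\operatorname{Var}(G(Z)\mid Y,\mathcal A)\le C\delta\;\mathbb E\Big[\sum_j|\nabla_jG(Z)|_a^2\ \Big|\ Y,\mathcal A\Big],$$
with $C$ independent of $n$.

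Put $\hat G(y)=\mathbb E[G(Z)\mid Y=y,\mathcal A]$, with $\hat G(y)=0$ where $\mathbb P(\mathcal A\mid Y=y)=0$. Then $|\hat G|\le1$ and
$$\|\hat G(Y)-G(Z)\|^2\le C\delta^2\,\Gamma_\delta(G)+4\delta^{10}. \tag{4.8}$$

**Step 2: averaging out the noise.** With $\xi=(\xi_1,\dots,\xi_n)$, let
$$f(y)=\mathbb E\,\hat G(y+\sqrt{2\delta}\,\xi),\qquad\hat F=f(\bar X_1,\dots,\bar X_n)=\mathbb E[\hat G(Y)\mid X].$$
Since $f\in C_b^\infty$, we have $\hat F\in\mathcal C$. The variable $G(Z)$ is a function of $X$, so
$$\|\hat G(Y)-G(Z)\|^2=\mathbb E\operatorname{Var}(\hat G(Y)\mid X)+\|\hat F-G(Z)\|^2. \tag{4.9}$$

We have $\nabla f(y)=(2\delta)^{-1/2}\,\mathbb E[\xi\,\hat G(y+\sqrt{2\delta}\,\xi)]$. The coordinates of $\xi$ are centered and orthonormal, so Bessel's inequality gives
$$|\nabla f(\bar X)|^2\le\frac1{2\delta}\operatorname{Var}(\hat G(Y)\mid X).$$
The blocks are disjoint, and therefore
$$\int|D_t\hat F|_a^2\,dt\le\frac C\delta|\nabla f(\bar X)|^2\le\frac C{\delta^2}\operatorname{Var}(\hat G(Y)\mid X).$$
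Taking expectations and using (4.8) and (4.9) proves the lemma. ∎

### 4.4. The lower bound

**Proposition 4.4.** *Suppose that, along a sequence $\delta\to0$, we have $|F_\delta|\le1$, $F_\delta\to F$ weakly in $L^2(\mu)$, and $\liminf\mathcal E_\delta(F_\delta)<\infty$. Then $F\in\mathcal D$ and*
$$\mathcal E(F)\le\liminf\mathcal E_\delta(F_\delta).$$

*Proof.* Pass to a subsequence that attains the lower limit. Take $G_\delta$ from Lemma 4.2, and then $\hat F_\delta$ from Lemma 4.3. Both $G_\delta(Z)$ and $\hat F_\delta$ converge weakly to $F$. The sequence $\hat F_\delta$ is bounded in the Hilbert space $\mathcal D$, so $F\in\mathcal D$.

It remains to obtain the sharp constant. For $t\in[s_j,s_{j+1})$ with $j\le n$, put
$$[t]=s_j,\qquad\eta^\delta_t=\frac1{2\delta}\nabla_jG_\delta(Z).$$
For all other $t$, put $[t]=t$ and $\eta^\delta_t=0$. Then
$$\frac12\,\mathbb E\int|\eta_t^\delta|^2_{a(X_{[t]})}\,dt=\Gamma_\delta(G_\delta).$$
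By ellipticity, a subsequence of $\eta^\delta$ has a weak limit $\eta$ in $L^2(\mathbb P\otimes dt)$.

The matrices $\Pi(X_{[t]})$ and $a(X_{[t]})^{1/2}$ converge boundedly and pointwise to $\Pi(X_t)$ and $a(X_t)^{1/2}$. Hence $\eta\in\mathbb H$, and by weak lower semicontinuity of the norm,
$$\frac12\,\mathbb E\int|\eta_t|^2_{a(X_t)}\,dt\le\liminf\Gamma_\delta(G_\delta)\le\lim\mathcal E_\delta(F_\delta).$$

For every test field $W$, the second identity in (2.2) reads
$$\mathbb E\int\eta^\delta_t\cdot W_{[t]}\,dt=\mathbb E[G_\delta(Z)\beta_W].$$
By dominated convergence, $W_{[t]}\to W_t$ in $L^2(\mathbb P\otimes dt)$. In the limit we get
$$\mathbb E\int\eta_t\cdot W_t\,dt=\mathbb E[F\beta_W]=\mathbb E\int D_tF\cdot W_t\,dt,$$
where the last equality uses $F\in\mathcal D$. Lemma 2.2(b) gives $\eta=DF$. ∎

### 4.5. Convergence of the semigroups

**Corollary 4.5.** *If the integers $l=l(\delta)$ satisfy $2l\delta^2\to x>0$, then $(P_1P_0)^l\to e^{-xA}$ strongly on $L^2(\mu)$.*

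*Proof.* Let $|f|\le1$ and $F_\delta=(1+A_\delta)^{-1}f$. This function is a convex combination of the $Q^kf$, so $|F_\delta|\le1$. It minimizes
$$\mathcal J_\delta(H)=\mathcal E_\delta(H)+\|H-f\|^2,$$
and so $\mathcal J_\delta(F_\delta)\le\mathcal J_\delta(0)\le1$. Define $\mathcal J$ in the same way from $\mathcal E$.

Let $F$ be a weak limit of $F_\delta$ along a subsequence. Propositions 4.4 and 4.1 give, for every $H\in\mathcal C$,
$$\mathcal J(F)\le\liminf\mathcal J_\delta(F_\delta)\le\limsup\mathcal J_\delta(F_\delta)\le\mathcal J(H).$$
Since $\mathcal C$ is dense in $\mathcal D$, the function $F$ is the minimizer $(1+A)^{-1}f$, and $\mathcal J_\delta(F_\delta)\to\mathcal J(F)$.

Each of the two terms of $\mathcal J_\delta(F_\delta)$ has lower limit at least the corresponding term of $\mathcal J(F)$. Hence $\|F_\delta-f\|\to\|F-f\|$, and the convergence is strong. By density of bounded functions, $(1+A_\delta)^{-1}\to(1+A)^{-1}$ strongly.

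Approximating $e^{-x\lambda}$ uniformly on $[0,\infty)$ by polynomials in $(1+\lambda)^{-1}$, we get $e^{-xA_\delta}\to e^{-xA}$ strongly. We have $|(1-s)^l-e^{-ls}|\le1/l$ on $[0,1]$. So, by the spectral theorem, $Q^{l-1}-e^{-xA_\delta}\to0$ in operator norm.

Finally, $(P_1P_0)^l=P_1Q^{l-1}P_0$, and $P_0,P_1$ converge strongly to the identity. Indeed, it suffices to check this on bounded continuous functions of finitely many values of $X$. For those, we move each time to the nearest time of the required parity and use continuity of the paths. ∎

## 5. The main result

**Theorem 5.1.** *Let $\mu$ be the law of any diffusion as in §1.1, and let $u_\delta$ be an interpolation of the natural $\mu$-process on $\mathcal G_\delta$. The following limits hold in distribution, for locally uniform convergence on $[0,\infty)\times\mathbb R$, as $\delta\to0$.*

*(a) The field $u_\delta$ converges to the stationary solution $u$ of the geometric stochastic heat equation for $\mu$. Almost surely, $u$ is locally Hölder continuous of every order less than $1/2$ in $t$ and every order less than $1/4$ in $x$.*

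*(b) If $\epsilon_\delta\to0$, then the field $u_\delta(t,\epsilon_\delta x)$ converges to the field $(t,x)\mapsto X_t$.*

*Proof.* By Proposition 1.4, it suffices to work with $U_\delta$. Let $u$ be a subsequential limit. Each $u_x$ has law $\mu$, so by continuity $u$ takes values in $M$. The bound (1.2) passes to $u$ and gives the Hölder continuity.

Consider the auxiliary chain with $\hat\gamma^0=\gamma^0$ and the following steps. At odd steps it keeps $Z$, and at even steps it keeps $Z'$. The rest of the path is resampled from the conditional law under $\mu$. Its transition operators are alternately $P_1$ and $P_0$.

Couple the two chains by using the same bridge whenever the endpoints agree. By induction,
$$\hat\gamma^k=\gamma^k\quad\text{on }[0,(2n-k)\delta],\qquad 1\le k\le 2n .$$
For $k\le C\delta^{-2}$, these intervals exhaust $[0,\infty)$ as $\delta\to0$, because $n\ge\delta^{-3}$.

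Take $x_1<\dots<x_l$ and even integers $k_i$ with $k_i\delta^2\to x_i$. Let $f_1,\dots,f_l$ be bounded continuous functions of the path on a bounded time interval. By invariance under even shifts, we may subtract $k_1$ from all the indices. For small $\delta$, the coupling then gives
$$\mathbb E\prod_if_i(\gamma^{k_i})=\int f_1\,T_1\big(f_2\,T_2(\cdots T_{l-1}f_l)\big)\,d\mu,\qquad T_i=(P_1P_0)^{(k_{i+1}-k_i)/2}.$$
The left side converges to $\mathbb E\prod f_i(u_{x_i})$. By Corollary 4.5, the contractions $T_i$ converge strongly to $e^{-(x_{i+1}-x_i)A}$.

So $u$ has the finite-dimensional distributions required by Definition 2.3. They determine its law, which proves (a). Part (b) follows from (a), since $u$ is continuous and $u_0$ has law $\mu$. ∎

When the metric is flat, we can write the equation explicitly.

**Corollary 5.2.** *Let $M=\mathbb R^d$ and $dX=b(X)\,dt+dB$, with $b\in C_b^\infty$. For $x\ge0$, the limit $u$ satisfies*
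$$\partial_xu^l=\frac12\partial_t^2u^l+\frac12\sum_k(\partial_lb^k-\partial_kb^l)(u)\,\partial_tu^k-\frac14\partial_l\big(|b|^2+\operatorname{div}b\big)(u)+\mathbb W^l, \tag{5.1}$$
*with $u(0,x)=z_0$ and $u_0\sim\mu$. Here $\mathbb W^1,\dots,\mathbb W^d$ are independent white noises, independent of $u_0$. The equation is tested against $C_c^\infty(0,\infty)$ in $t$ and integrated in $x$. The product with $\partial_tu$ is a Stratonovich integral in $t$ for fixed $x$.*

*Proof.* Let $\phi\in C_c^\infty((0,\infty);\mathbb R^d)$ and $k=\dot\phi-b'(X)\phi$. Then $\langle\mathbf DX_t,k\rangle=\phi(t)$. As in Lemma 2.2,
$$\mathbb E\int D_tF\cdot\phi(t)\,dt=\mathbb E[F\beta]\quad(F\in\mathcal C),\qquad\beta=\int k\cdot dB .$$
Substitute $dB=dX-b(X)\,dt$, integrate the terms containing $\dot\phi$ by parts, and convert the Itô integral to a Stratonovich integral. This gives
$$\beta=-\int\ddot\phi\cdot X\,dt-\sum_{k,l}\int\phi^l\,(\partial_lb^k-\partial_kb^l)(X)\circ dX^k+\frac12\int\phi\cdot\nabla\big(|b|^2+\operatorname{div}b\big)(X)\,dt .$$

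Put $I=\int\phi\cdot X\,dt$, and let $f\in C_b^\infty(\mathbb R)$. Applying the integration by parts formula to $f'(I)F$, we obtain
$$\mathcal E(f(I),F)=\tfrac12\,\mathbb E\big[F\,\big(f'(I)\beta-f''(I)\|\phi\|^2\big)\big].$$
Thus $f(I)$ is in the domain of $A$, and
$$f(I(u_x))+\frac12\int_0^x\big(f'(I)\beta-f''(I)\|\phi\|^2\big)(u_y)\,dy$$
is a martingale. Take $f(s)=s$ and $f(s)=s^2$ on larger and larger intervals. It follows that
$$\mathcal M_x(\phi)=I(u_x)-I(u_0)+\frac12\int_0^x\beta(u_y)\,dy$$
is a continuous local martingale with quadratic variation $x\|\phi\|^2$.

This martingale is linear in $\phi$. By Lévy's characterization, $\mathcal M$ is a cylindrical Brownian motion independent of $u_0$. Its derivative in $x$ is the white noise in (5.1). ∎

*Remarks.* (1) Take $d=1$, $b=0$ and $z_0=0$. On the $(\alpha,N)$-grid of [21] we have $\delta=N^{-1/2-\alpha}$, and the interpolated field is $u_\delta(t,N^{-2\alpha}x)$. The part with $t\le0$ is an independent reflected copy. So Theorem 5.1 and Corollary 5.2 contain both cases of the main result of [21], $\alpha=0$ and $\alpha>0$.

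(2) For $M=\mathbb R$ and any $a$, let $S'=a^{-1/2}$. Then $S(X)$ has unit diffusion coefficient, and the construction of the natural process commutes with $S$. Hence $S(u)$ satisfies (5.1), with $b$ the drift of $S(X)$.

## Open questions

Theorem 5.1 identifies the limit through its Dirichlet form. We have not proved that it agrees with a solution constructed by regularity structures in [4]. Such an agreement is conjectured in [20].

* Can the natural process be used to prove this conjecture?
* Does the convergence hold when the path $\gamma^0$ is an arbitrary fixed Hölder continuous path?
* What is the limit for hypoelliptic diffusions, or for processes with jumps?

## Appendix. Known results

**(A1)** For martingale differences $d_i$ and $p\ge2$, we have $\|\sum d_i\|_p^2\le C_p\sum\|d_i\|_p^2$. This follows from the inequalities of Burkholder and Minkowski.

**(A2)** (Efron–Stein; [2, Theorem 3.1].) Let $F\in L^2$ be a function of independent variables. If $F^j\in L^2$ is a function of all these variables except the $j$-th, then $\operatorname{Var}F\le\sum_j\mathbb E(F-F^j)^2$.

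**(A3)** ([3], [13].) Let $\nu$ be a probability measure on an open convex set, with density proportional to $e^{-\Phi}$, where $\nabla^2\Phi\ge\kappa\,\mathrm{Id}$ and $\kappa>0$. Then
$$\operatorname{Var}_\nu G\le\kappa^{-1}\int|\nabla G|^2\,d\nu .$$
If the density is multiplied by a function with values in $[1/2,2]$ and normalized again, the inequality holds with constant $4/\kappa$.

**(A4)** ([14], [19, §1.3 and §§2.1–2.3], [22].)

* For $H\in\mathbb D^{1,2}$ and adapted square integrable $k$, we have $\mathbb E\langle\mathbf DH,k\rangle=\mathbb E[H\int k\cdot dB]$.
* Consider an SDE with bounded coefficients that are smooth in the state and in a parameter. Suppose the state derivatives are bounded and the remaining derivatives grow at most polynomially in the state. Then the solution and all its parameter derivatives lie in $\mathbb D^\infty$. Under uniform ellipticity, the inverse Malliavin determinant at time one has all moments. All norms depend only on the stated bounds.
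* If $\Xi$ and $H$ lie in $\mathbb D^\infty$ and the inverse Malliavin determinant of $\Xi$ has all moments, then $|\mathbb E[He^{i\lambda\cdot\Xi}]|\le C_K(1+|\lambda|)^{-K}$ for every $K$. The constant depends only on finitely many of these norms and moments.
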